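\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cc}{{\mathbb C}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\aaa}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_{\rm m}}
\newcommand{\Oo}{{\mathcal O}}
\newcommand{\Dd}{{\mathcal D}}
\newcommand{\Ee}{{\mathcal E}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Jj}{{\mathcal J}}
\newcommand{\Tt}{{\mathcal T}}
\newcommand{\fE}{{\mathfrak E}}
\newcommand{\bx}{{\bf x}}
\newcommand{\hdot}{{\bullet}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\End}{\operatorname{End}}
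\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[Local systems without the finite index condition]{Moduli of local systems without the finite index condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli spaces of Higgs bundles and of local systems are homeomorphic for
every simplicial smooth projective variety, in particular for a resolution of any
proper Deligne-Mumford stack. The nonabelian Hodge correspondence itself is a
homeomorphism between the closures of the polarizable loci exactly when these loci are closed.
It gives a hyperk\"ahler stratification exactly when restriction to the
variety of vertices has finite fibers. We also prove two conjectures of Simpson
about his finite index condition.
\end{abstract}

\maketitle

\section{Introduction}

The question behind this paper is how much of nonabelian Hodge theory remains true
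for the moduli spaces of a proper variety, or Deligne-Mumford stack, having
several branches through its singular points.

On a smooth projective variety, harmonic metrics give a homeomorphism between the
character variety and the moduli space of Higgs bundles, and the two complex structures
are part of a hyperk\"ahler structure \cite{Hitchin} \cite{Corlette} \cite{hbls}
\cite{Moduli} \cite{Fujiki}. Simpson \cite{V} carried this theory over to a proper
DM-stack by resolving it with a simplicial smooth projective variety $X_{\hdot}$.
For a reductive group $G$, the correspondence on each $X_k$ leads to a bijection
$$
\Phi : M_B(X_{\hdot},G)\rightarrow M_H(X_{\hdot},G).
$$
His main theorem on these spaces, \cite[Theorem 8.8]{V}, has three conclusions.
Every point is \emph{polarizable}, meaning that it is represented by a local system
with reductive monodromy on $X_0$; the map $\Phi$ is a homeomorphism; and the moduli
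space has a hyperk\"ahler stratification. The hypothesis is the finite index condition
\cite[Condition 8.1]{V}, which requires among other things that the fundamental group of
each component of $X_0$ have image of finite index in $\pi _1(|X_{\hdot}|)$.
It holds for geometrically unibranched stacks, and this is how the theorem for smooth
stacks \cite[Theorem 9.7]{V} is obtained. Simpson expected that some hypothesis of this
kind would be needed.

Since then, Greb, Kebekus, Peternell and Taji \cite{GKPT}, and Zhang, Zhang and Zhang
\cite{ZZZ}, have constructed correspondences on klt spaces. Bakker, Brunebarbe and
Tsimerman \cite{BBT} and Tran \cite{Tran} have studied continuity of the correspondence on
smooth open varieties. Those spaces are normal. I do not know of an earlier comparison
theorem for the moduli spaces of a general $X_{\hdot}$.

We allow $X_{\hdot}$ to be any connected simplicial smooth projective variety, and
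prove three things.

First, \emph{$M_B(X_{\hdot},G)$ and $M_H(X_{\hdot},G)$ are always homeomorphic}.
Indeed the moduli space of $\lambda$-connections is topologically trivial over
$\aaa ^1$, Theorem \ref{trivial}.

Second, \emph{$\Phi$ is a homeomorphism between the closures of the polarizable loci if and
only if these loci are closed}, Theorem \ref{continuity}. Thus Simpson's first
conclusion implies his second, and the two are equivalent when the polarizable points are dense.
For a nodal curve the criterion can fail, so the homeomorphism of Theorem
\ref{trivial} cannot in general be $\Phi$. When the polarizable locus is a proper
closed subset, we do not decide whether $\Phi$ is a homeomorphism of the whole moduli spaces.

Third, \emph{the hyperk\"ahler stratification exists if and only if the restriction map
$M_B(X_{\hdot},G)\rightarrow M_B(X_0,G)$ has finite fibers}, Theorem \ref{hyperkahler}.
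This is also equivalent to properness of the Hitchin map, and it implies the other two conclusions.
It is therefore the necessary and sufficient hypothesis for \cite[Theorem 8.8]{V}.

Near the end we return to the finite index condition. Simpson suggested that its last
part, the existence of compatible harmonic metrics, might follow from the other parts.
This is Theorem \ref{strong}. His formality conjecture \cite[Conjecture 8.6]{V} is
Theorem \ref{formal}.

The basic tool is the $D'D''$-lemma, used as in \cite[\S 3]{hbls}, together with the
quadratic local models of Goldman and Millson \cite{GM} and Simpson \cite[II, \S 10]{Moduli}.
The new difficulty is that descent data need not be unitary, and may be unbounded with
respect to harmonic metrics along a convergent sequence of local systems. We bound them by
means of a finiteness statement for endomorphism algebras, Lemma \ref{types}.
Theorem \ref{trivial} starts from Simpson's formal triviality in the parameter $\lambda$
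\cite[\S 9]{hfnac}, and then integrates a vector field as in Ehresmann's fibration theorem.

{\em Conventions:}
We work over $\cc$. Smooth projective varieties may be disconnected, and $X_{\hdot}$
is connected with split degeneracies. Topological terms refer to the usual topology unless
stated otherwise. Good quotients are written $Z/S$.

\section{Moduli spaces and harmonic theory}

Embed a maximal compact subgroup of $G$ in some $O(n)$. Then $G\subset GL(n)$ is stable under
complex conjugation and adjoints, and it is the stabilizer of a vector $\tau$ in a
direct sum $T(\cc ^n)$ of tensor powers. We regard a $G$-bundle as a bundle of rank $n$ with a
tensor of type $\tau$, and usually drop $G$ from the notation.
For $\eta =B$, an \emph{object} is a flat $G$-bundle, and we put $\lambda =1$.
For $\eta =H$, it is a $G$-Higgs bundle of semiharmonic type, that is to say semistable with
vanishing rational Chern classes, and we put $\lambda =0$. An object on $X_{\hdot}$ is an
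object $V$ on $X_0$ with a descent datum $\varphi :\partial _0^{\ast}V\cong \partial _1^{\ast}V$
on $X_1$, satisfying the cocycle condition on $X_2$.

Choose a simplicial basepoint $\bx _{\hdot}\rightarrow X_{\hdot}$ which is a finite disjoint
union of simplices, meeting all components of $X_0$, $X_1$ and $X_2$. Let $R_{\eta}(X_0)$
be the scheme of objects on $X_0$ framed at $\bx _0$. Its good quotient by $G^{\bx _0}$ is
$M_{\eta}(X_0)$. According to \cite[6.3, 6.7, 6.10]{V}, the objects having a descent datum
equal to the identity at the points of $\bx _1$ form a closed subscheme
$$
R_{\eta}(X_{\hdot})\subset R_{\eta}(X_0),\qquad\mbox{and}\qquad
M_{\eta}(X_{\hdot})=R_{\eta}(X_{\hdot})/G^{\pi _0(|\bx _{\hdot}|)}.
$$
The same holds for $\lambda$-connections with variable $\lambda$, written $\eta =Hod$.
In particular the restriction map
$$
r:M_{\eta}(X_{\hdot})\rightarrow M_{\eta}(X_0)
$$
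is affine. Also, if framed objects $V_i$ converge in $R_{\eta}(X_0)$, and descent data $\varphi _i$
have convergent values in $G^{\bx _1}$, then the classes of $(V_i,\varphi _i)$ converge to
the class of the limit. Indeed a convergent change of frames puts them in $R_{\eta}(X_{\hdot})$.

We use the following facts about a linear action of a reductive group, with a norm invariant
under a maximal compact subgroup \cite{KN} \cite{Neeman}. An orbit is closed if and only if it
contains a vector of minimal norm. The minimal vectors map properly onto the quotient.
From any point, the closed orbit in its orbit closure can be reached by a self-adjoint
one-parameter subgroup, along which the norm does not increase. Consequently a good quotient takes
closed invariant sets to closed sets, and a convergent sequence in the quotient has a subsequence with a
convergent lift.

We also use compactness of harmonic bundles \cite[II, \S\S 7, 9]{Moduli}. If the classes of a
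sequence of harmonic $G$-bundles on $X_0$ stay in a compact subset of $M_B(X_0)$ or $M_H(X_0)$, then a subsequence
converges, modulo unitary gauge transformations, to a harmonic bundle. With suitable unitary frames it
converges in both $R_B(X_0)$ and $R_H(X_0)$.

Here is the form in which we need the correspondence of \cite[\S 3]{hbls}. Let $V$ be a
$C^{\infty}$ bundle on a smooth projective variety $Y$, and $\Ee ^k(V)$ its space of $k$-forms.
A \emph{pencil} on $V$ is a pair of anticommuting operators of square zero
$$
D'=\partial +\psi ,\qquad D''=\dbar +\theta ,
$$
where $\partial +\dbar$ is a connection, and $\theta$ and $\psi$ are endomorphism-valued
forms of types $(1,0)$ and $(0,1)$. Then $\lambda D'+D''$ defines a holomorphic bundle with
integrable $\lambda$-connection. A harmonic bundle has a pencil with $\psi =\theta ^{\ast}$.
Call a pencil \emph{admissible} if $V$ is a direct sum of harmonic bundles, $D'$ is the direct sum
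operator, and $D''$ differs from the direct sum operator by a strictly triangular $1$-form.

For an Artin local $\cc$-algebra $(A,{\mathfrak m})$, an \emph{$A$-pencil} is a pencil of the form
$(V\otimes A,D',D''+\alpha )$ with $V$ admissible and $\alpha \in \Ee ^1(\End V)\otimes {\mathfrak m}$.
It is again admissible over $\cc$. Morphisms are $A$-linear bundle maps commuting with both
operators. These notions are preserved by pullback, tensor product and dual.

\begin{lemma}
\label{acyclic}
For an admissible pencil, if $u\in \Ee ^k(V)$ and $D'D''u=0$, then
$u\in \ker D'+D''\Ee ^{k-1}(V)$.
\end{lemma}
\begin{proof}
The statement is that the complex $(\Ee ^{\hdot}(V)/\ker D',D'')$ is acyclic. For a harmonic
bundle this is the $D'D''$-lemma \cite[Lemma 2.1]{hbls}. In general, as $D'$ is a direct sum,
the complex has a finite filtration whose quotients are the complexes of the harmonic summands.
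\end{proof}

\begin{proposition}[Simpson]
\label{pencils}
Suppose $\lambda \in {\mathfrak m}$, or else $A=\cc$ and $\lambda =1$. Then
$V\mapsto (V,\lambda D'+D'')$ is an equivalence from $A$-pencils to vector bundles with
integrable $\lambda$-connection on $Y\times {\rm Spec}(A)$ whose closed fiber is of semiharmonic type.
\end{proposition}
\begin{proof}
If a section $u$ is killed by $\lambda D'+D''$, then $D'D''u=0$. Lemma \ref{acyclic} gives $D'u=0$,
and so $D''u=0$. Applied to $\Hom$ bundles, this gives full faithfulness.

For $A=\cc$, every object is a successive extension of harmonic bundles \cite[Theorems 1, 2]{hbls}.
An extension between two admissible pencils is given by a $1$-form killed by $\lambda D'+D''$.
By Lemma \ref{acyclic}, a change of splitting makes this form $D'$-closed, giving an admissible pencil.

In general, write the operator as $\lambda D'+D''+\xi$ with $\xi \in \Ee ^1(\End V)\otimes {\mathfrak m}$.
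Suppose $\xi =\alpha +\beta$ with $D'\alpha =0$ and $\beta \equiv 0$ modulo ${\mathfrak m}^k$, $k\geq 1$.
Applying $D'$ to the integrability equation gives $D'D''\beta \equiv 0$ modulo ${\mathfrak m}^{k+1}$.
So there is $u\in \Ee ^0(\End V)\otimes {\mathfrak m}^k$ with $D'(\beta -D''u)\equiv 0$ modulo ${\mathfrak m}^{k+1}$.
After the gauge transformation $\exp (u)$, we have $D'\xi \equiv 0$ modulo ${\mathfrak m}^{k+1}$.
By induction we reach $D'\xi =0$, and then $(D',D''+\xi )$ is an $A$-pencil.
\end{proof}

Comparing $\lambda =1$ with $\lambda =0$ gives an equivariant bijection
$R_B(X_{\hdot})\rightarrow R_H(X_{\hdot})$. A limit under a one-parameter subgroup exists exactly when
the corresponding filtration of the frames extends to a filtration by flat, respectively semiharmonic,
subbundles. The limit is then the associated graded. So the bijection respects these limits, and
induces the bijection $\Phi$ of moduli spaces. Let $P_{\eta}\subset M_{\eta}(X_{\hdot})$ be the set of
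classes of polarizable objects, those whose restriction to $X_0$ comes from a harmonic bundle.
We have $\Phi (P_B)=P_H$.

\section{The local structure of the restriction map}

Fix a harmonic $G$-bundle $V$ on $X_0$ with unitary frames, and let $b\in M_{\eta}(X_0)$ be its class.
We describe all the objects of $X_{\hdot}$ lying over a neighborhood of $b$, with no bound on their descent data.

Choose K\"ahler metrics on $X_0$ and $X_1$. Let $\Hh ^k$ be the space of harmonic $k$-forms with values in $\ad V$.
By the K\"ahler identities \cite[\S 2]{hbls}, a form of degree $0$ or $1$ is harmonic if and only
if it is killed by $D'$ and $D''$. Thus such forms pull back to harmonic forms. The group $S$ of
automorphisms of the object $V$ is reductive and stable under adjoints, with Lie algebra $\Hh ^0$. It acts on the cone
$$
C:=\{ x\in \Hh ^1:\mbox{ the harmonic part of $x\wedge x$ vanishes}\} .
$$
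Say that $x$ is \emph{polystable} if $Sx$ is closed, and \emph{nilpotent} if $0\in \overline{Sx}$.

For small $x$, solve Kuranishi's equation
$$
\alpha =x-(D'')^{\ast}{\sf G}(\alpha \wedge \alpha )
$$
by iteration, where ${\sf G}$ is the Green's operator. The solution $\alpha (x)=x+O(|x|^2)$ is holomorphic in $x$.
The K\"ahler identities show that $(D'')^{\ast}{\sf G}$ takes $D'$-closed forms to $D'$-exact ones.
Hence $\alpha (x)-x$ is $D'$-exact, and $\alpha \wedge \alpha$ has the same harmonic part as $x\wedge x$.
That harmonic part is Kuranishi's obstruction. So we obtain a family of pencils over the germ of $C$,
$$
V(x):=(V,D',D''+\alpha (x)).
$$
We use the same notation for the framed objects obtained by taking $\lambda =1$ or $\lambda =0$.

\begin{lemma}
\label{morphisms}
Fix maps $f,g:Y\rightarrow X_0$ from a smooth projective variety. For $x,y\in C$ small enough,
the horizontal maps of vector bundles $f^{\ast}V(x)\rightarrow g^{\ast}V(y)$ are exactly the horizontal maps
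$u:f^{\ast}V\rightarrow g^{\ast}V$ such that $u\circ f^{\ast}x=g^{\ast}y\circ u$.
\end{lemma}
\begin{proof}
The $\Hom$ bundle has a pencil $(D',D''_{\beta}=D''+\beta )$, with $(D',D'')$ harmonic and $\beta$ small.
We claim that $D'D''_{\beta}u=0$ implies $D'u=0$ for a section $u$. The hypothesis says
$D'D''u=\beta \wedge D'u$. Contract with the K\"ahler form, and pair with the part of $u$ orthogonal to
$\ker D'$. The K\"ahler identities and the Poincar\'e inequality give
$\| D'u\| ^2\leq c\sup |\beta |\cdot \| D'u\| ^2$, proving the claim.

If $u$ is horizontal, then $D'u=0$ by the claim. So $u$ is harmonic, and $\beta u=0$.
Taking the harmonic part of this equation gives the stated relation. Conversely the relation says that
$D''_{\beta}u=D'w$ for a section $w$. Then $D'D''_{\beta}w=0$, so $D'w=0$ and $u$ is horizontal.
\end{proof}

Let $\Dd$ be the affine variety of descent data on $V$, and put
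$$
Z:=\{ (\varphi ,x)\in \Dd \times C:\ \varphi \circ \partial _0^{\ast}x=\partial _1^{\ast}x\circ \varphi \} .
$$
It has an action of $S$, and a commuting action of $\Gm$ which scales $x$. By the lemma, a point with $x$
small defines an object $V(\varphi ,x)$ on $X_{\hdot}$. Two of these objects are isomorphic if and only if the
points are in the same $S$-orbit.

\begin{proposition}
\label{model}
There are a ball $C^{\circ}\subset C$ about $0$ and an open neighborhood $U$ of $b$ with the following properties.
Let $Z^{\circ}\subset Z$ be the open set where $x\in C^{\circ}$ and $V(x)$ lies over $U$.
\newline
$(a)$\, The map $G^{\bx _0}\times C^{\circ}\rightarrow R_{\eta}(X_0)$, given by changing the frames of $V(x)$,
is smooth. Every object of $X_{\hdot}$ over $U$ comes from a point of $Z^{\circ}$.
\newline
$(b)$\, Sending the class of $V(\varphi ,x)$ to the image of $(\varphi ,x)\in Z^{\circ}$ defines a
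continuous injection $r^{-1}(U)\rightarrow Z/S$.
\newline
$(c)$\, For $(\varphi ,x)\in Z^{\circ}$, the object $V(\varphi ,x)$ is polarizable if and only if $x$ is polystable.
\newline
$(d)$\, For $x\in C^{\circ}$, the object $V(x)$ lies over $b$ if and only if $x$ is nilpotent. The pencil $V(x)$
is then admissible, so the flat and Higgs objects $V(\varphi ,x)$ correspond to each other.
\end{proposition}
\begin{proof}
Repeat the proof of Proposition \ref{pencils} with $\ad V$ in place of $\End V$. It shows that every
deformation of $V$ over $A$ is given by a pencil $(D',D''+\alpha )$. The form $\alpha$ is determined by its harmonic part $x\in C(A)$:
apply the last step of Lemma \ref{morphisms} to the identity map, with Lemma \ref{acyclic} in place of the estimate.
So $\alpha =\alpha (x)$. Isomorphisms come from $S(A)$, and they lift along
surjections of Artin rings. Hence the map in $(a)$ is formally smooth at $(1,0)$. It is therefore smooth, and
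in particular open, for a small ball. Its image is an invariant open set containing the closed orbit over $b$,
so it contains the inverse image of a neighborhood $U$. This proves $(a)$.

By openness, a sequence of framed objects converging to $V(\varphi ,x)$ is eventually isomorphic to a sequence
$V(\varphi _i,x_i)$ with $(\varphi _i,x_i)\rightarrow (\varphi ,x)$. So if two points of $Z^{\circ}$ have the same class
in $M_{\eta}(X_{\hdot})$, the closures of their $S$-orbits meet. Conversely, a point of $Z^{\circ}$ reaches its closed
$S$-orbit along a self-adjoint one-parameter subgroup. The norm of $x$ does not increase along this path, so the path stays in $Z^{\circ}$,
and the class in $M_{\eta}(X_{\hdot})$ is constant. Thus the map in $(b)$ is well defined and injective.
It is continuous because convergent sequences have subsequences with convergent lifts, first to $R_{\eta}(X_{\hdot})$ and then to $Z^{\circ}$.

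The same two arguments on $X_0$ alone show that closed orbits correspond, and that $V(x)$ degenerates to $V$ exactly when
$x$ degenerates to $0$. Finally, a nilpotent $x$ is strictly triangular for the decomposition of $V$ given by a
self-adjoint one-parameter subgroup of $S$. The iteration defining $\alpha (x)$ preserves this property.
\end{proof}

Consider now the finite-dimensional algebra of horizontal endomorphisms
$$
\fE :=\End _{X_0}(V)\times \End _{X_1}(\partial _0^{\ast}V\oplus \partial _1^{\ast}V).
$$
It is stable under adjoints, and $S$ acts on it by conjugation. Give it the bilinear form ${\rm tr}(uv)$,
summed over one basepoint in each component of $X_0$ and $X_1$. Let $\fE _x$ be the subalgebra commuting with
$(x,\partial _0^{\ast}x\oplus \partial _1^{\ast}x)$. It determines the stabilizer $S_x$, and also the set of $\varphi$ such that
$(\varphi ,x)\in Z$. If the trace form is nondegenerate on $\fE _x$, let $p(x)\in \End (\fE )$ be the projector
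onto $\fE _x$ which is orthogonal for this form. The map $p$ is $S$-equivariant.

\begin{lemma}
\label{adjoint}
If $x\in C$ has minimal $L^2$ norm in its $S$-orbit, then $\fE _x$ is stable under adjoints.
\end{lemma}
\begin{proof}
This is a cohomological version of the Siu-Sampson argument. For an endomorphism-valued form $\beta$ of type $(p,q)$, put
$j\beta :=-i^{q-p}\beta ^{\ast}$. Then $j$ is an antilinear isometric automorphism of the graded Lie algebra of forms.
It commutes with pullback and exchanges $D'$ and $D''$ up to scalars, and $j^2=(-1)^k$ in degree $k$.
On a component of dimension $d$ with K\"ahler form $\omega$, a primitive $k$-form satisfies
\begin{equation}
\label{HR}
\int {\rm tr}(\beta \wedge j\beta )\wedge \omega ^{d-k}=c_{k,d}\| \beta \| ^2,\qquad c_{k,d}\neq 0 .
\end{equation}
We may ignore components with $d=0$. The form $\gamma :=[x,jx]$ is killed by $D'$ and $D''$, and $j\gamma =-\gamma$.
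Let $\gamma _0$ be its harmonic part. Minimality says that $[a,x]$ is orthogonal to $x$ for all $a\in \Hh ^0$.
By \eqref{HR} this means $\int {\rm tr}(a\gamma )\wedge \omega ^{d-1}=0$, so $\gamma _0$ is primitive.
If $d=1$ then $\gamma _0=0$. If $d\geq 2$, the Jacobi identity gives
$$
\int {\rm tr}(\gamma \wedge \gamma )\wedge \omega ^{d-2}
=-\frac{1}{2}\int {\rm tr}([x,x]\wedge [jx,jx])\wedge \omega ^{d-2}=0,
$$
because $[x,x]$ is exact for the flat connection. So $\gamma _0=0$ by \eqref{HR}.

Thus $[x,jx]$ is exact, and this remains true after pullback to $X_1$. Let $y$ be $x$ or
$\partial _0^{\ast}x\oplus \partial _1^{\ast}x$. For a horizontal endomorphism $u$, formula \eqref{HR} and invariance of the trace give
$$
\| [u,y]\| ^2-\| [u^{\ast},y]\| ^2=c_{1,d}^{-1}\int {\rm tr}([u^{\ast},u]\, [y,jy])\wedge \omega ^{d-1}=0 .
$$
Hence $u$ commutes with $y$ if and only if $u^{\ast}$ does.
\end{proof}

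\begin{lemma}
\label{types}
The projector $p(x)$ is defined for all polystable $x\in C$. These projectors form finitely many $S$-orbits,
each of them closed in $\End (\fE )$.
\end{lemma}
\begin{proof}
Move $x$ to a minimal vector. By Lemma \ref{adjoint} the trace form is nondegenerate on $\fE _x$, and $p(x)$ is a
self-adjoint projector. Its norm is bounded independently of $x$, and is minimal among its conjugates. So its orbit is closed.
The polystable locus is constructible and $p$ is a constructible map. The image of $p$ in the affine variety
$\End (\fE )/S$ is therefore constructible and bounded, hence finite.
\end{proof}

\section{Continuity of the correspondence}

Let $Z'\subset Z$ be the closure of the constructible set where $x$ is polystable. It is a closed subvariety,
stable under $S\times \Gm$. The following condition is the same for $\eta =B$ and $\eta =H$.

\begin{condition}
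\label{star}
For every harmonic $G$-bundle $V$ on $X_0$, the $S$-invariant regular functions on $Z$ which are homogeneous of positive
degree in $x$ vanish at all points $(\varphi ,x)\in Z'$ with $x$ nilpotent.
\end{condition}

\begin{proposition}
\label{bounded}
Assume Condition \ref{star}. Let $m_i\in P_{\eta}$ be a sequence with $r(m_i)\rightarrow b$. Suppose that $m_i$ converges in
$M_{\eta}(X_{\hdot})$, or else that $r^{-1}(b)$ is finite. Then, along a subsequence, the $m_i$ and the corresponding points of
the other moduli space converge to polarizable points which correspond under $\Phi$.
\end{proposition}
\begin{proof}
We pass to subsequences freely. Represent $m_i$ by a harmonic bundle $V_i$ with a descent datum. By compactness, $V_i$ with unitary
frames converges to a harmonic bundle $V$, in both $R_B(X_0)$ and $R_H(X_0)$. A descent datum on $V_i$ serves for both
its flat and its Higgs object. So it suffices to represent $m_i$ by a descent datum on $V_i$ whose values in $G^{\bx _1}$ are bounded.

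Use the local model at $V$. As objects, $V_i\cong V(x_i)$ with $x_i\rightarrow 0$ polystable, by isomorphisms which tend to the identity at the
basepoints. Then $m_i$ is the class of $V(\varphi _i,x_i)$ for some $\varphi _i$. The images of the $\varphi _i$ in $\Dd /S$ are bounded. This follows
from Proposition \ref{model}$(b)$: by continuity in the first case, and because $\Dd /S$ is finite in the second.

The projectors $p(x_i)$ are also bounded. Indeed, by Lemma \ref{morphisms}, $\fE _{x_i}$ is the algebra $\fE$ of the harmonic bundle $V_i$.
It is therefore stable under adjoints for the metrics $h_i$ of $V_i$ at the basepoints, and these metrics converge to the metric of $V$.
For $a\in \fE$ and $u=p(x_i)a$, taking adjoints and norms for $h_i$, we have
$$
|u|^2={\rm tr}(uu^{\ast})={\rm tr}(au^{\ast})\leq |a|\, |u|.
$$
By Lemma \ref{types}, we may assume that the $p(x_i)$ lie in a compact part of the closed orbit of $p(y)$, for one polystable $y$.
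So $\fE _{x_i}=s_i\cdot \fE _y$ with $s_i$ in a compact subset of $S$. Consequently
$$
(s_i^{-1}\cdot \varphi _i,\, y)\in Z',\qquad S_{x_i}=s_iS_ys_i^{-1}.
$$

Condition \ref{star} says that the positive degree parts of $\Oo (C)^S$ and $\Oo (Z')^S$ have the same zeros on $Z'/S$.
By the graded Nakayama lemma, the map
$$
Z'/S\rightarrow \Dd /S\times C/S
$$
is finite. The points $(s_i^{-1}\cdot \varphi _i,y)$ therefore have bounded image in $Z'/S$. Put
$\Dd _y:=\{ \varphi :(\varphi ,y)\in Z\}$. Since $Sy$ is closed, $S_y$ is reductive and $\Dd _y/S_y$ is a closed subvariety of $Z'/S$.
Hence there is a bounded sequence $\varphi '_i\in \Dd _y$ with $\varphi '_i$ in the closure of the $S_y$-orbit of $s_i^{-1}\cdot \varphi _i$.
Now $s_i\cdot \varphi '_i$ is a bounded sequence of descent data on $V(x_i)$. It lies in the closure of $S_{x_i}\cdot \varphi _i$, so it represents $m_i$.
\end{proof}

\begin{theorem}
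\label{continuity}
For any $X_{\hdot}$ and any reductive $G$, the following are equivalent:
\newline
$(1)$\, $P_B$ is closed in $M_B(X_{\hdot},G)$;
\newline
$(2)$\, $P_H$ is closed in $M_H(X_{\hdot},G)$;
\newline
$(3)$\, $\Phi$ restricts to a homeomorphism $\overline{P_B}\rightarrow \overline{P_H}$.

In particular, $\Phi$ is a homeomorphism if every point is polarizable. The converse holds if $P_B$ is dense.
\end{theorem}
\begin{proof}
Condition \ref{star} implies all three statements, by Proposition \ref{bounded}. For the converses, take
$(\varphi ,x)\in Z'$ with $x$ nilpotent, and an invariant function $f$ of degree $k>0$. We must show that $f(\varphi ,x)=0$.
Moving the point by $S$, assume $x\in C^{\circ}$. By Proposition \ref{model}$(c)$ and $(d)$, the class of $V(\varphi ,sx)$ lies in
$\overline{P_{\eta}}$ for $0\leq s\leq 1$.

If $P_{\eta}$ is closed, the class of $V(\varphi ,x)$ is a polarizable point over $b$. So it is the class of some $V(\varphi ',0)$, and
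$f(\varphi ,x)=f(\varphi ',0)=0$.

Assume $(3)$. Fix $t$ of modulus one, not a root of unity. Let $T$ be the operation on local systems which multiplies the corresponding Higgs
field by $t$. It replaces an admissible pencil by $(\partial +t^{-1}\psi ,\dbar +t\theta )$. Let $\kappa$ be complex conjugation of local systems.
Both are homeomorphisms of $\overline{P_B}$. They commute on harmonic bundles with descent data, because conjugation exchanges $D'$ and $D''$.
Thus $T^{-1}\kappa T\kappa$ is the identity on $P_B$, and hence on $\overline{P_B}$. We compute this commutator to first order.

By an \emph{arc} at $(V,\varphi )$, we mean a family of local systems $L_s$ on $X_{\hdot}$, for small $s\geq 0$, framed at $\bx _0$ and lying over the class of $V$,
with $L_0=V(\varphi ,0)$. The restrictions to $X_0$ should be real analytic in $s$, and the descent data continuous. Its \emph{velocity}
is the Kodaira-Spencer class on $X_0$ at $s=0$, viewed in $\Hh ^1$. By Proposition \ref{model}$(a)$ and $(d)$, an arc is isomorphic to $V(\varphi (s),x(s))$, where
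$\varphi (s)\rightarrow \varphi$ and $x(s)$ is a real analytic path of nilpotent elements with $x(0)=0$. The velocity is $v=x'(0)$.

The pencils $V(x(s))$ are admissible. So $T$ takes this arc to an arc at $(TV,\varphi )$, with velocity $tv^{1,0}+v^{0,1}$; this form is harmonic for $TV$.
The operation $\kappa$ takes it to an arc with velocity $\overline{v}$. Hence $\kappa T\kappa$ multiplies the $(0,1)$ part of the velocity by $t^{-1}$, and
$T^{-1}\kappa T\kappa$ multiplies the whole velocity by $t^{-1}$.

Apply the commutator to the arc $V(\varphi ,sx)$. The result is an arc $V(\varphi (s),x(s))$ with $x(s)=st^{-1}x+O(s^2)$, having the same classes
in $M_B(X_{\hdot})$. By Proposition \ref{model}$(b)$,
$$
s^kf(\varphi ,x)=f(\varphi (s),x(s))=s^kt^{-k}f(\varphi ,x)+o(s^k).
$$
As $t^k\neq 1$, we get $f(\varphi ,x)=0$.
\end{proof}

\section{The hyperk\"ahler case}

The Hitchin map of $X_{\hdot}$ is the composition of $r$ with the Hitchin map of $X_0$. The latter is proper \cite[II, 6.11 and \S 9]{Moduli}.
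A \emph{hyperk\"ahler stratification} is a pair of finite partitions of $M_B$ and $M_H$ into smooth locally closed subvarieties, such that $\Phi$ takes strata
diffeomorphically to strata, and the two complex structures on each stratum are the structures $J$ and $I$ of a hyperk\"ahler metric.
For the smooth projective variety $X_0$ one exists, by the work of Hitchin and Fujiki \cite{Hitchin} \cite{Fujiki}; see also \cite[Theorem 8.8]{V}.

\begin{theorem}
\label{hyperkahler}
For any $X_{\hdot}$ and any reductive $G$, the following are equivalent:
\newline
$(1)$\, $r:M_B(X_{\hdot},G)\rightarrow M_B(X_0,G)$ has finite fibers;
\newline
$(2)$\, $r$ is a finite morphism for $\eta =B$ and for $\eta =H$;
\newline
$(3)$\, the Hitchin map of $X_{\hdot}$ is proper;
\newline
$(4)$\, the moduli spaces of $X_{\hdot}$ have a hyperk\"ahler stratification.

When they hold, every point is polarizable and $\Phi$ is a homeomorphism.
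\end{theorem}
\begin{proof}
The fibers of the two maps $r$ are in bijection by $\Phi$. Assume $(1)$. A point over $b$ is the class of some $V(\varphi ,x)$ with $x$ nilpotent.
The classes of $V(\varphi ,sx)$, $0\leq s\leq 1$, form a path in a finite fiber. So the point is the class of $V(\varphi ,0)$, and is polarizable.
By Theorem \ref{continuity} and its proof, $\Phi$ is a homeomorphism and Condition \ref{star} holds. By Proposition \ref{bounded} the maps $r$ are proper.
Being affine, they are finite. Thus $(1)$ implies $(2)$, which implies $(3)$. Under $(3)$ the fibers of $r$ for $\eta =H$ are compact affine varieties,
so $(1)$ holds.

We deduce $(4)$ from $(2)$. Let $\Theta$ be a hyperk\"ahler stratum for $X_0$. Suppose $\Sigma \subset r^{-1}(\Theta )$ is Zariski closed for both algebraic
structures, and give it the reduced structures. Let $\Sigma ^{\circ}$ be the set of points having a neighborhood in $\Sigma$ which $r$ maps homeomorphically
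onto a $C^{\infty}$ submanifold of $\Theta$. For either complex structure, this is exactly the set where $\Sigma$ is smooth and $r|_{\Sigma}$ is an immersion.
Indeed, the local image is analytic because $r$ is finite; an analytic set which is a $C^{\infty}$ submanifold is a complex submanifold; and a holomorphic
homeomorphism from a reduced space onto a complex manifold is an isomorphism.

So $\Sigma ^{\circ}$ is Zariski open and dense in $\Sigma$ for both structures. Its local images are complex for $I$ and for $J$, hence are
hyperk\"ahler submanifolds of $\Theta$. Start with $\Sigma =r^{-1}(\Theta )$, and repeatedly replace $\Sigma$ by $\Sigma -\Sigma ^{\circ}$.
The components of the sets $\Sigma ^{\circ}$ give the stratification. The same description shows that these strata are algebraic in $M_{DR}$ too.

Finally, suppose that the fiber over $b$ is infinite. Then the locus in $Z$ where $x$ is nilpotent contains a holomorphic disc with nonconstant image in $Z/S$.
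Move it by $S$ and shrink it, so that $x\in C^{\circ}$. By Proposition \ref{model}$(b)$ and $(d)$, it defines nonconstant holomorphic maps to
$M_B(X_{\hdot})$ and $M_H(X_{\hdot})$ which are related by $\Phi$. If $(4)$ held, a smaller disc would be immersed in one stratum, giving a nonzero
tangent vector with $Iv=Jv$. This is impossible, since $(I-J)^2=-2$.
\end{proof}

\section{The general case}

To construct a homeomorphism with no hypothesis on $X_{\hdot}$, we use the family of $\lambda$-connections. Put
$$
R_0:=R_{Hod}(X_0,\bx _0,GL(n)),\qquad {\bf G}:=GL(n)^{\bx _0},\qquad M_0:=R_0/{\bf G}.
$$
The group $\Gm$ acts by scaling the $\lambda$-connection. The space $R:=R_{Hod}(X_{\hdot},\bx _{\hdot},G)$ is closed in $R_0$
\cite[II, \S 9]{Moduli} \cite[6.3]{V}. We first describe it by linear equations.

For a point $E$ of $R_0$, consider pairs consisting of a horizontal section of $T(E)$ on $X_0$ and a horizontal map
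$\partial _0^{\ast}E\rightarrow \partial _1^{\ast}E$ on $X_1$. In families they are represented by a linear scheme $Q={\rm Spec}({\rm Sym}\, \Ff )$,
with $\Ff$ coherent on $R_0$, as in \cite[Lemma 6.4]{V}. Evaluation at $\bx _0$ and $\bx _1$ maps $Q$ to $R_0\times W$, where
$$
W:=T(\cc ^n)^{\bx _0}\oplus \End (\cc ^n)^{\bx _1}.
$$
It is injective on fibers, since horizontal sections are flat sections of a connection by Proposition \ref{pencils}. So
$\Ff =(\Oo \otimes W^{\ast})/\Jj$ for a coherent submodule $\Jj$. Let $w_0\in W$ have the components $\tau$ and $1$. As a set,
$$
R=\{ \rho \in R_0:(\rho ,w_0)\in Q\} .
$$
Let $\Tt$ be the sheaf of derivations $\xi$ of $\Oo _{R_0}$ such that $\xi \otimes 1$ preserves $\Jj$. It is the kernel of an $\Oo$-linear map
from the sheaf of derivations to ${\mathcal Hom}(\Jj ,\Ff )$, so it is coherent. It is equivariant for ${\bf G}\times \Gm$.

\begin{lemma}
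\label{lift}
Over any affine open subset of $M_0$, there is a ${\bf G}$-invariant section $\xi$ of $\Tt$ with $\xi (\lambda )=1$.
\end{lemma}
\begin{proof}
As ${\bf G}$ is reductive and $R_0\rightarrow M_0$ is affine, it suffices to show that $\xi \mapsto \xi (\lambda )$ is a surjection $\Tt \rightarrow \Oo$.
Where $\lambda \neq 0$, use the generator of the $\Gm$-action. At a closed point with $\lambda =0$ and local ring $(\Oo ,{\mathfrak m})$, we may check
surjectivity after completion.

By Proposition \ref{pencils}, the universal family over $A=\Oo /{\mathfrak m}^k$ comes from a framed $A$-pencil, unique up to unique isomorphism.
The operator $(\lambda +\varepsilon )D'+D''$ defines a family over $A[\varepsilon ]/\varepsilon ^2$, hence a derivation $\Oo \rightarrow A$.
These derivations are compatible as $k$ varies. They give a derivation $\xi :\Oo \rightarrow \widehat{\Oo}$ with $\xi (\lambda )=1$.

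Over any Artin local $A$-algebra, a horizontal section is killed by $D'$ and $D''$ separately. It therefore remains horizontal, with the same values
at the basepoints, when $\lambda$ is replaced by $\lambda +\varepsilon$. Apply this to the tautological point of $Q$ over the square-zero extension
$A\oplus \Ff /{\mathfrak m}^k\Ff$. We find that $(\xi \otimes 1)\Jj$ maps to zero in $\Ff /{\mathfrak m}^k\Ff$ for every $k$. Thus $\xi \in \Tt \otimes \widehat{\Oo}$.
\end{proof}

By a \emph{field} we mean a locally finite sum $v=\sum \chi _a\xi _a$. Here $\xi _a$ is an invariant section of $\Tt$ over an affine open set $U_a\subset M_0$,
and $\chi _a$ is a complex function on $M_0$ with support in $U_a$, locally the restriction of a $C^{\infty}$ function on an ambient affine space.
An integral curve is a path $\gamma$ such that $(f\circ \gamma )'=(vf)\circ \gamma$ for all local regular functions $f$.

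Locally we can embed $R_0$ in affine space and lift the $\xi _a$. This gives an ordinary differential equation with smooth coefficients.
Along its solutions, generators of the ideal of $R_0$ satisfy a homogeneous linear system, so solutions starting in $R_0$ stay there.
The same applies to the equations $\ell (w_0)$ of $R$, for $\ell \in \Jj$. Thus a field has a continuous local flow on $R_0$, which commutes with ${\bf G}$,
preserves $R$, and covers a local flow on $M_0$.

\begin{lemma}
\label{complete}
There is a field $w$ with $w(\lambda )=1$ such that, for every $a\in \cc$, the flow of $aw$ on $R_0$ is defined for all time.
\end{lemma}
\begin{proof}
We begin by exhausting $M_0$. Let $N\subset M_0$ be the set where $\lambda =0$ and the Higgs field is nilpotent. It is compact, by properness of the Hitchin map.
For every $m\in M_0$ the limit of $tm$ as $t\rightarrow 0$ exists \cite[\S 10]{hfnac}, and it lies in $N$. If $m\notin N$, then $tm$ leaves every compact set as $t\rightarrow \infty$.

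Take a compact neighborhood $K'$ of $N$, and put
$$
K:=\{ m:tm\in K'\mbox{ for all }0<t\leq 1\} .
$$
By compactness there is $c>1$ such that every point of the boundary of $K'$ is moved out of $K'$ by some $t\in [1,c]$. Suppose $tm$ is interior to $K'$ for all
$t\in [c^{-1},1]$. Then $m\in K$, as one sees by considering the largest $t<1$ for which $tm$ would be on the boundary. So $K$ is a compact neighborhood of $N$.
Its interior is stable under $t\leq 1$, and every point is moved into that interior by small $t$. Hence there is $s>1$ such that the sets $K_j:=s^jK$ satisfy
$K_j\subset {\rm int}(K_{j+1})$ and cover $M_0$.

Lemma \ref{lift} and a partition of unity give a field $v$ with $v(\lambda )=1$. The fields $v_j:=s^{-j}(s^j)_{\ast}v$ have the same property.
Choose a smooth function $\chi$, equal to $1$ on $K_0$ and supported in ${\rm int}(K_1)$. Put $\chi _j(m):=\chi (s^{-j}m)$ and
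$$
w:=\chi _0v_0+\sum _{j\geq 1}(\chi _j-\chi _{j-1})v_j .
$$
Then $w(\lambda )=1$, and $w-s^{-1}s_{\ast}w=\chi _0(v_0-v_1)$ vanishes outside $K_1$. By compactness, an integral curve of $aw$ in $M_0$ needs at least some time $\delta >0$
to go from $K_1$ to the complement of $K_2$. By the scaling relation, it needs at least $s^{j-1}\delta$ to go from $K_j$ to the complement of $K_{j+1}$.
So the flow on $M_0$ is complete.

It remains to show that an integral curve in $R_0$ cannot go to infinity in finite time while its projection converges to a point $m\in M_0$.
Near $m$, the field involves finitely many $\xi _a$, all defined over one affine neighborhood $U$. The coordinate ring of $R_0$ over $U$ is generated by finitely many of its
${\bf G}$-isotypic components, among which we include $\Oo (U)$. Their sum is a finite $\Oo (U)$-module, preserved by the $\xi _a$. Along the curve, generators of this module satisfy a linear
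differential system with bounded coefficients. They remain bounded, so the curve stays in a compact set.
\end{proof}

\begin{theorem}
\label{trivial}
For any $X_{\hdot}$ and any reductive $G$, there is a homeomorphism over $\aaa ^1$
$$
M_H(X_{\hdot},G)\times \aaa ^1\cong M_{Hod}(X_{\hdot},G).
$$
In particular, $M_H(X_{\hdot},G)$ is homeomorphic to the character variety $M_B(X_{\hdot},G)$.
\end{theorem}
\begin{proof}
Send $(\rho ,a)\in R_H(X_{\hdot})\times \cc$ to the image of $\rho$ under the time-one flow of $aw$. This is a homeomorphism onto $R$, with inverse given by the flow of $-aw$ on the fiber $\lambda =a$.
It commutes with $G^{\pi _0(|\bx _{\hdot}|)}$. A good quotient has the quotient topology, and identifies two points exactly when their orbit closures meet.
So the homeomorphism descends to the quotients. The fiber at $\lambda =1$ is $M_{DR}$, which is analytically isomorphic to $M_B$.
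\end{proof}

\section{The finite index condition}

Simpson's condition has three parts. The first concerns domination of components of $X_0$ by components of $X_1$, and the second is the finite index requirement.
The third says that every polarizable local system is \emph{strongly polarizable}: it has a harmonic metric on $X_0$ for which the descent datum is an isometry.
The next theorem shows that the third part follows from the second, even when that is assumed for just one component.

\begin{theorem}
\label{strong}
Suppose that for one component $Y$ of $X_0$, the image $\Gamma '$ of $\pi _1(Y)$ has finite index in $\Gamma =\pi _1(|X_{\hdot}|)$. Then the conditions of
Theorem \ref{hyperkahler} hold for every $G$. For a local system of vector spaces, semisimplicity, polarizability and strong polarizability are equivalent.
\end{theorem}
\begin{proof}
A representation of $\Gamma$ is semisimple if and only if its restriction to $\Gamma '$ is, and it is then a summand of the representation induced from that restriction.
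So $r$ has finite fibers for $GL(n)$. The same follows for $G$, because $M_B(X_{\hdot},G)\rightarrow M_B(X_{\hdot},GL(n))$ is finite \cite{Vinberg}.
By Theorem \ref{hyperkahler}, the semisimple local systems are exactly the polarizable ones.

Let $V$ be polarizable. It has two flat connections $\nabla _{\pm}=\partial +\dbar \pm (\theta +\psi )$, both compatible with the descent datum.
Give the bundle of sesquilinear forms on $V$ the connection induced by $\nabla _+$ in the first variable and $\nabla _-$ in the second. This is a local system on $X_{\hdot}$.
The harmonic metrics are exactly its flat sections which are positive hermitian.

On a connected smooth projective variety, a flat section has the form $h(a\,\cdot ,\cdot )$, with $h$ a harmonic metric and $a$ a flat endomorphism.
The adjoint $a^{\ast}$ is flat too, and the eigenvalues of $a$ are constant. So a flat section which is positive hermitian at one point is so everywhere.

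Let $X'_{\hdot}\rightarrow X_{\hdot}$ be a connected finite Galois covering with fundamental group contained in $\Gamma '$. The value of a harmonic metric
at a point of $Y$ is fixed by $\Gamma '$, so it extends to a flat section on $X'_{\hdot}$. This section is positive hermitian everywhere, since that property propagates along the components of
$X'_0$ and is preserved by the descent datum. Its average under the Galois group is a strong polarization on $X_{\hdot}$.
\end{proof}

For a polarizable $G$-local system $V$, let ${\mathfrak g}_{DR}$ and ${\mathfrak g}_{H}$ be the Thom-Whitney totalizations of $k\mapsto \Ee ^{\hdot}(X_k,\ad V)$,
with differentials $D'+D''$ and $D''$ respectively. By Hinich's descent theorem \cite{Hinich}, these dgla's control the deformations of the local system and of the Higgs bundle.
Following \cite{V}, a dgla is \emph{formal in degrees $\leq 1\frac{1}{2}$} if it is connected to one with zero differential by maps which are bijective on $H^0$ and $H^1$
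and injective on $H^2$. The next proof is a weight argument. For trivial coefficients on a normal projective variety, compare Arapura, Dimca and Hain \cite{ADH}.

\begin{theorem}
\label{formal}
The dgla's ${\mathfrak g}_{DR}$ and ${\mathfrak g}_{H}$ are naturally quasiisomorphic. If $H^1(X_{\hdot},\ad V)\rightarrow H^1(X_0,\ad V)$ is injective, they are formal in degrees
$\leq 1\frac{1}{2}$. This is the case under the hypothesis of Theorem \ref{strong}.
\end{theorem}
\begin{proof}
By Lemma \ref{acyclic}, $(\ker D',D'')$ maps quasiisomorphically to the de Rham and Dolbeault algebras on each $X_k$, and also to the $D'$-cohomology algebra $H^{\hdot}(X_k)$ with zero differential.
These maps commute with pullback. So both dgla's are quasiisomorphic to the totalization ${\mathfrak g}$ of $k\mapsto H^{\hdot}(X_k)$, and
$$
H^m({\mathfrak g})=\bigoplus _{p+q=m}H^p\bigl( k\mapsto H^q(X_k)\bigr) .
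$$
The equalizer of the two maps $H^{\hdot}(X_0)\rightarrow H^{\hdot}(X_1)$ is a subalgebra of ${\mathfrak g}$ with zero differential. It maps isomorphically onto the part $p=0$ of the cohomology.
In degrees $\leq 1$ the only other term is $(p,q)=(1,0)$, which is the kernel of restriction to $X_0$. Finally, restriction to a subgroup of finite index is injective on $H^1$, and so is pullback
along a surjection of groups.
\end{proof}

\section{Singular stacks and examples}

Let $X$ be any connected proper DM-stack, and $X^{\nu}$ the normalization of its reduction. By \cite[5.3, 5.15]{V}, it has a proper surjective hypercovering $X_{\hdot}$ by smooth projective varieties,
with the same fundamental group. We can arrange that $X_0$ maps to $X^{\nu}$, each component dominating a component. The images of fundamental groups in $\pi _1(X^{\nu})$ then have finite index,
as in the proof of \cite[Theorem 8.4]{V}. Our conditions therefore depend only on the maps from the fundamental groups of $X^{\nu}$ to $\pi _1(X)$.

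\begin{corollary}
The character variety $M_B(X,G)$ is homeomorphic to $M_H(X_{\hdot},G)$. If every reductive $G$-local system on $X$ stays reductive on $X^{\nu}$, then $\Phi$ is a homeomorphism.
There is a hyperk\"ahler stratification if and only if $M_B(X,G)\rightarrow M_B(X^{\nu},G)$ has finite fibers.
\end{corollary}

The following examples separate the various cases.

\begin{example}
Let $X$ be an elliptic curve with two points identified, and $G=GL(2)$. Then $\Phi$ is not a homeomorphism, although the two moduli spaces are homeomorphic.
\end{example}

Here $\pi _1(X)=\zz ^2\ast \zz$. Send the generators of $\zz ^2$ to $\left( \begin{smallmatrix}1+s&1\\ 0&1\end{smallmatrix}\right)$ and the identity, and the last generator to
$\left( \begin{smallmatrix}0&1\\ 1&0\end{smallmatrix}\right)$. For small $s\neq 0$ this is polarizable. At $s=0$ it is irreducible and not polarizable. So $P_B$ is not closed, and Theorem \ref{continuity} applies.

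\begin{example}
Let $X$ be the product of a connected smooth projective variety $Y$ with a nodal cubic. Then $\Phi$ is a homeomorphism for every $G$, but for $G=GL(n)$ there is no hyperk\"ahler stratification.
\end{example}

Indeed $\pi _1(X^{\nu})=\pi _1(Y)$ is normal in $\pi _1(X)=\pi _1(Y)\times \zz$, so reductive representations stay reductive. The characters of $\zz$ give infinite fibers.

\begin{example}
Let $(C_i,c_i)$ be three pointed smooth projective curves of positive genus. Let $X\subset C_1\times C_2\times C_3$ be the union of the three surfaces on which one coordinate equals $c_i$.
Then all the conclusions of \cite[Theorem 8.8]{V} hold for every $G$, although the fundamental group of each component has infinite index.
\end{example}

The surface $X$ contains the $2$-skeleton of the product, so $\pi _1(X)=\prod \pi _1(C_i)$. A semisimple representation is a sum of exterior tensor products of irreducible ones, and the factors occur
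in its restriction to $X^{\nu}$. Hence restriction has finite fibers for $GL(n)$, and for any $G$ as in Theorem \ref{strong}.

By Theorem \ref{continuity}, $P_B$ must be closed if $\Phi$ is a homeomorphism. This leaves one case open.

\begin{question}
Suppose that $P_B$ is a proper closed subset of $M_B(X_{\hdot},G)$. When is $\Phi$ a homeomorphism of the whole moduli spaces?
\end{question}

\end{document}
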